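\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\allowdisplaybreaks

\title[A short proof of the $1/3$ threshold for MHD Couette flow]{A short proof of the $1/3$ stability threshold of Couette flow for the two-dimensional MHD equations}
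\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible MHD equations on $\T\times\R$, with viscosity $\nu$ and resistivity $\mu$, close to Couette flow and a constant magnetic field $(\beta,0)$. Wu, Yu and Zhu recently proved that $H^N$ perturbations of size $\delta\min\{\nu,\mu\}^{1/3}$ are globally stable and undergo enhanced dissipation, provided that $N>10$ and $|\beta|\ge(\nu+\mu)/(3\sqrt{\nu\mu})$. We give a short proof of this theorem, which works for all $N>3$ and with any constant in place of $3$. It consists of one $L^2$ estimate for Alinhac's good unknown, formed with the vertical displacement of the magnetic field lines. The reaction term cancels identically for this unknown, so that no echo multiplier and no decomposition of the nonlinearity into frequency regions is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

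Let $\T=\R/(2\pi\Z)$. The velocity $U$, magnetic field $B$ and pressure $P$ of an incompressible conducting fluid in $\T\times\R$ obey
\begin{equation}\label{eq:MHD}
\begin{cases}
\partial_tU+U\cdot\nabla U+\nabla P=\nu\Delta U+B\cdot\nabla B,\\
\partial_tB+U\cdot\nabla B=\mu\Delta B+B\cdot\nabla U,\\
\diver U=\diver B=0,
\end{cases}
\end{equation}
with viscosity $\nu>0$ and resistivity $\mu>0$. For $\beta\ne0$, the pair $U=(y,0)$, $B=(\beta,0)$ is a steady state. Its perturbations $u=U-(y,0)$ and $b=B-(\beta,0)$ solve
\begin{equation}\label{eq:pert}
\begin{cases}
(\partial_t+y\partial_x)u+u^2e_1+\nabla p=\beta\partial_xb+\nu\Delta u+b\cdot\nabla b-u\cdot\nabla u,\\
(\partial_t+y\partial_x)b-b^2e_1=\beta\partial_xu+\mu\Delta b+b\cdot\nabla u-u\cdot\nabla b,\\
\diver u=\diver b=0,\qquad (u,b)|_{t=0}=(u_{\rm in},b_{\rm in}).
\end{cases}
\end{equation}
Here $e_1=(1,0)$, and superscripts on vector fields denote components. The threshold problem, in the form given to it by Bedrossian--Germain--Masmoudi~\cite{BGM17}, asks for which powers $\alpha$ all perturbations of size $\rho^\alpha$ remain small, where $\rho=\min\{\nu,\mu\}$.

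For the two-dimensional Navier--Stokes equations in Sobolev spaces, Bedrossian--Vicol--Wang~\cite{BVW18} proved stability with $\alpha=1/2$. Masmoudi--Zhao~\cite{MZ22} reached $\alpha=1/3$, and Wei--Zhang~\cite{WZ23} gave another proof at lower regularity. Both arguments rely on Fourier multipliers designed to absorb nonlinear echoes, the mechanism responsible for the Gevrey assumption in the inviscid theorem of Bedrossian--Masmoudi~\cite{BM15}.

For the MHD equations, the first threshold was obtained by Liss~\cite{Lis20} in three dimensions. In two dimensions, Dolce~\cite{Dol24} proved stability at size $\nu^{2/3}$ when $\mu^3\lesssim\nu\le\mu$, and Knobel~\cite{KnoNR} treated $\mu\le\nu$. Wang--Zhang~\cite{WZ26} covered general coefficients, with $\alpha=1/2$ for $\nu=\mu$. Knobel~\cite{KnoEcho} then obtained stability at size $\rho^{1/3}|\log\rho|^{-1-r}$, for any $r>0$, when $N\ge13$ and $\nu^3\le\mu\le\nu^{1/3}$. Finally, Wu--Yu--Zhu~\cite{WYZ26} removed the logarithm by exploiting the Alfv\'en oscillations.

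The aim of this paper is to prove the theorem of \cite{WYZ26} by a short and elementary argument. We denote by $f_0=\Pi_0f$ the average of $f$ in $x$ and put $f_{\ne}=\Pi_{\ne}f=f-f_0$. Norms on $\T\times\R$ are taken with respect to $\dd x\dd y/(2\pi)$, and
\[
\Lambda_t=\bigl(1-\partial_x^2-(\partial_y+t\partial_x)^2\bigr)^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $N>3$ and $K\ge1$. There are $\delta\in(0,1]$ and $C>0$, depending only on $N$ and $K$, for which the following holds. Assume that
\begin{equation}\label{eq:field}
0<\nu,\mu\le1,\qquad |\beta|\ge\frac{\nu+\mu}{K\sqrt{\nu\mu}},\qquad \rho=\min\{\nu,\mu\},
\end{equation}
and that $u_{\rm in}$, $b_{\rm in}$ are divergence-free with
\[
\varepsilon:=\bigl(\|u_{\rm in}\|_{H^N}^2+\|b_{\rm in}\|_{H^N}^2\bigr)^{1/2}\le\delta\rho^{1/3}.
\]
Then \eqref{eq:pert} has a unique solution $(u,b)\in C([0,\infty);H^N)$, and
\begin{align}
&\sup_{t\ge0}\Bigl[\|(u_0,b_0)\|_{H^N(\R)}^2+e^{2\rho^{1/3}t}\|\Lambda_t^N(u_{\ne},b_{\ne})\|_{L^2}^2\Bigr]\le C\varepsilon^2,\label{eq:main1}\\
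&\int_0^\infty\Bigl[\nu\|\partial_yu_0\|_{H^N(\R)}^2+\mu\|\partial_yb_0\|_{H^N(\R)}^2\nonumber\\
&\qquad\qquad+e^{2\rho^{1/3}t}\bigl(\nu\|\nabla\Lambda_t^Nu_{\ne}\|_{L^2}^2+\mu\|\nabla\Lambda_t^Nb_{\ne}\|_{L^2}^2\bigr)\Bigr]\dd t\le C\varepsilon^2,\label{eq:main2}\\
&\rho^{1/3}\int_0^\infty e^{2\rho^{1/3}t}\|\Lambda_t^N(u_{\ne},b_{\ne})\|_{L^2}^2\dd t\le C\varepsilon^2.\label{eq:main3}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:decay}
The solution in Theorem~\ref{thm:main} satisfies
\[
\|\Lambda_t^N(u_{\ne},b_{\ne})(t)\|_{L^2}+(1+t)\|\Lambda_t^{N-1}(u^2,b^2)(t)\|_{L^2}\le C\varepsilon e^{-\rho^{1/3}t},\qquad t\ge0.
\]
\end{corollary}

\begin{remark}
Theorem~1.1 of \cite{WYZ26} is the case $N>10$, $K=3$, with the smaller weight $e^{\rho^{1/3}t/8}$ in place of $e^{2\rho^{1/3}t}$. It is therefore contained in Theorem~\ref{thm:main}, including the uniformity of the constants in $\nu,\mu,\beta$. Since $K$ is arbitrary, every $\beta\ne0$ is allowed when $\nu=\mu$. We make no claim about the optimality of the exponent $1/3$.
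\end{remark}

Let us describe the obstacle and how we avoid it. Pass to the frame moving with the shear. Write $z=(u,b)$, let $\partial_1,\partial_2$ be the physical derivatives in this frame, and let $\Lambda^N$ be the usual Sobolev multiplier. An error of size $\|z\|_{H^N}\|z_{\ne}\|_{H^N}$ in the equation for $\Lambda^Nz$ is harmless, because it acts only for a time $\rho^{-1/3}$. The nonlinear commutators are of this size, with the exception of the reaction terms $(\Lambda^Nu^2)\partial_2z$ and $(\Lambda^Nb^2)\partial_2z$. There $\partial_2z$ has size $\varepsilon t$, while the first factor gains only $\av{t-\eta/k}^{-1}$ at the frequency $(k,\eta)$. The time integral of this gain is the logarithm in \cite{KnoEcho}. In \cite{WYZ26} an echo multiplier is combined with a cubic correction to the energy. This produces quartic terms, whose control requires second differences of the multiplier and two partitions of frequency space into seven regions. We use the following two observations instead.

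First, let $\chi=\beta^{-1}\partial_1^{-1}b^2$, which to first order is the vertical displacement of the field lines. By definition $b^2=\beta\partial_1\chi$. By the induction equation, $u^2=\partial_t\chi$ up to diffusion and harmless errors. Both reaction terms are thus produced by differentiating $(\Lambda^N\chi)\partial_2z$, and they cancel in the equation for
\begin{equation}\label{eq:introw}
w=\Lambda^Nz+(\Lambda^N\chi)\,\partial_2(U,B).
\end{equation}
This is the good unknown of Alinhac~\cite{Ali89}, with $\chi$ in the role of the free surface. It is also a top-order version of the Lagrangian perturbation used in linear MHD stability theory by Frieman--Rotenberg~\cite{FR60}. Its linear part is the adapted velocity $u+\beta^{-1}\partial_x^{-1}b^2e_1$ of Knobel~\cite{KnoIdeal}, which is used in \cite{WYZ26} as well. What we add is the nonlinear part $(\Lambda^N\chi)\partial_2z$. It is a small perturbation of $\Lambda^Nz$ precisely because $\varepsilon t\ll1$ for $t\lesssim\rho^{-1/3}$.

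Second, a bounded multiplier $m$ is now needed only for linear effects, and we can choose it with $|1-m|\lesssim|k|^{-1}$. Then $1-m$ absorbs the derivative in the transport term, and we never have to compare values of $m$ at two frequencies. The factor of $m$ that controls the pressure is essentially the one in \cite{KnoIdeal}. The factor that yields enhanced dissipation is a weaker variant of the multiplier in \cite{BGM17,BVW18}. The different exponential weights of the zero and nonzero modes are handled in the same way as in \cite{WYZ26}.

Apart from local well-posedness and the Sobolev embedding and algebra properties, everything is proved below. Section~\ref{sec:energy} defines the energy, states the differential inequality it satisfies, and deduces Theorem~\ref{thm:main}. The equation for $w$ is derived in Section~\ref{sec:identity}. Section~\ref{sec:multiplier} collects elementary inequalities, Section~\ref{sec:nonlinear} estimates the nonlinear terms, and Section~\ref{sec:proof} concludes.

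\section{The energy and the bootstrap estimate}\label{sec:energy}

From now on \eqref{eq:field} is in force. Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $N$ and $K$. We set $\lambda=\rho^{1/3}\le1$. Since $\nu+\mu\ge2\sqrt{\nu\mu}$, condition \eqref{eq:field} gives
\begin{equation}\label{eq:ratios}
\frac{\nu+\mu}{|\beta|}\le K\sqrt{\nu\mu},\qquad \frac1{|\beta|}\le\frac K2,\qquad \frac{\nu+\mu}{\beta^2}\le K^2\mu .
\end{equation}

\subsection{Notation and construction of the Fourier multiplier}

We replace $(u,b,p)(t,x,y)$ by $(u,b,p)(t,x+ty,y)$ and keep the same letters. This turns $\partial_t+y\partial_x$ into $\partial_t$, and $\Lambda_t$ into $\Lambda=(1-\partial_x^2-\partial_y^2)^{1/2}$. The physical derivatives become
\[
\partial_1=\partial_x,\qquad \partial_2=\partial_y-t\partial_x,\qquad\text{with}\quad \partial_2\partial_t=\partial_t\partial_2+\partial_1 .
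\]
In the rest of the paper, $\nabla$, $\diver$, $\Delta$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl=\nabla^\perp\cdot{}$ are formed with $\partial_1,\partial_2$. The symbol of $\nabla$ is $\mathrm i\xi$, where $\xi=(k,\eta-kt)$. Repeated indices $i,j$ are summed over $\{1,2\}$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\|f\|_{H^s}=\|\Lambda^sf\|$. We abbreviate
\[
f_N=\Lambda^Nf,\qquad \av a=(1+|a|^2)^{1/2}.
\]
The Fourier transform is unitary, and $\int\cdots\dd k\dd\eta$ means summation over $k\in\Z$ and integration over $\eta\in\R$. If $f\in L^2$ is divergence-free, then $\partial_yf_0^2=0$ and hence $f^2_0=0$. In particular $u^2$ and $b^2$ contain only nonzero horizontal modes.

We treat the two equations together. Define the $\R^4$-valued functions
\[
z=(u,b),\qquad \be=(e_1,0),\qquad \bp=(\nabla p,0),
\]
and the symmetric $4\times4$ matrices
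\[
J(f,g)=(g,f),\qquad \sD(f,g)=(\nu f,\mu g),\qquad A^j=u^jI-b^jJ.
\]
Incompressibility gives $\partial_jA^j=0$, and \eqref{eq:pert} becomes
\begin{equation}\label{eq:z}
\cL z+A^2\be+\bp=\sD\Delta z,\qquad \cL:=\partial_t-\beta J\partial_1+A^j\partial_j .
\end{equation}
We have $\diver\partial_tu=\partial_1u^2$. Taking the divergence of the velocity equation therefore gives
\begin{equation}\label{eq:p}
\nabla p=\mathbb Q\bigl(-2u^2e_1+b\cdot\nabla b-u\cdot\nabla u\bigr),\qquad \mathbb Q=\nabla\Delta^{-1}\diver .
\end{equation}

For $k\ne0$, let
\begin{equation}\label{eq:gamma}
\gamma_1=\frac{|k|}{|\xi|^2},\qquad \gamma_2=\frac{\lambda}{1+\lambda^2(\eta-kt)^2},\qquad \gamma=K^4\gamma_1+18\gamma_2,
\end{equation}
and let all three vanish for $k=0$. Our Fourier multipliers are
\begin{equation}\label{eq:M}
m=\exp\Bigl(-2\int_0^t\gamma(s,k,\eta)\dd s\Bigr),\qquad \cA=\Pi_0+e^{\lambda t}\Pi_{\ne},\qquad \cM=m\cA^2 .
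\end{equation}
We use the same letter for a multiplier and its symbol.

\subsection{The energy functional and the bootstrap argument}

Let $\chi$ be the function with
\[
\beta\partial_1\chi=b^2,\qquad \chi_0=0,
\]
and let $\Sigma=\be+\partial_2z$, the vertical derivative of the full state $(U,B)$. The good unknown \eqref{eq:introw} is
\begin{equation}\label{eq:w}
w=z_N+\chi_N\Sigma=(v,h),\qquad v=u_N+\chi_N(e_1+\partial_2u),\qquad h=b_N+\chi_N\partial_2b,
\end{equation}
and the energy is
\[
E(t)=\langle w,\cM w\rangle .
\]
The quantities that we want to control are
\begin{equation}\label{eq:XYZ}
X=\|\cA z\|_{H^N},\quad Y=\|z_{\ne}\|_{H^N},\quad Z=\|\sD^{1/2}\nabla\cA z\|_{H^N},\quad \cH=Z^2+\lambda e^{2\lambda t}Y^2 .
\end{equation}
We will often use that $\|z\|_{H^N}\le X$ and $Y\le e^{-\lambda t}X$.

Local well-posedness is standard; see \cite{ST83} for the classical theory. Indeed, after substituting \eqref{eq:p}, the system \eqref{eq:z} is semilinear and uniformly parabolic on bounded time intervals. Its lower-order terms are locally Lipschitz from $H^s$ to $H^{s-1}$ for $s>1$, and it preserves the divergence constraints. The contraction principle gives a unique maximal solution $z\in C([0,T_*);H^N)$, and $\|z\|_{H^N}$ is unbounded if $T_*<\infty$. By parabolic smoothing, $z\in C^1((0,T_*);H^s)$ for every $s$, which justifies all computations below. The functions $X$ and $E$ are continuous on $[0,T_*)$.

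\begin{proposition}\label{prop:energy}
There are constants $c_0\in(0,1]$ and $c_1,C_1>0$ such that, at every time $t\in[0,T_*)$ with
\begin{equation}\label{eq:boot}
X(t)\le c_0\lambda,
\end{equation}
we have $E(t)\approx X(t)^2$ and, if $t>0$,
\begin{equation}\label{eq:diffineq}
E'(t)+c_1\cH(t)\le C_1\lambda e^{-\lambda t}E(t).
\end{equation}
\end{proposition}

This proposition is proved in Section~\ref{sec:proof}. It implies the main theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:boot} holds on an interval $[0,T]$. Since $\int_0^\infty\lambda e^{-\lambda t}\dd t=1$, Gronwall's inequality gives $E(t)+c_1\int_0^t\cH\dd s\le e^{C_1}E(0)$ there. As $E\approx X^2$ and $X(0)=\varepsilon$, there is $C_2=C_2(N,K)\ge1$ with
\begin{equation}\label{eq:final}
X(t)^2+\int_0^t\cH\dd s\le C_2^2\varepsilon^2,\qquad 0\le t\le T.
\end{equation}
Choose $\delta=c_0/(2C_2)$. Then $X(0)\le c_0\lambda/2$, and \eqref{eq:final} improves \eqref{eq:boot} to $X\le c_0\lambda/2$. By continuity, \eqref{eq:boot} and \eqref{eq:final} hold on all of $[0,T_*)$, and so $T_*=\infty$. In the original coordinates, the bounds on $\sup X^2$, $\int Z^2\dd t$ and $\lambda\int e^{2\lambda t}Y^2\dd t$ are exactly \eqref{eq:main1}, \eqref{eq:main2} and \eqref{eq:main3}.
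\end{proof}

\section{Derivation of the energy identity}\label{sec:identity}

\subsection{The equation for the good unknown}

Since $\partial_2b^2=-\partial_1b^1$, the definition of $\chi$ gives
\begin{equation}\label{eq:chi}
\beta\nabla^\perp\chi=b_{\ne},\qquad \beta\Delta\chi=\curl b_{\ne}.
\end{equation}
The second component of the induction equation reads
\[
\partial_tb^2=\beta\partial_1u^2+\mu\Delta b^2+\partial_1(b^1u^2-u^1b^2).
\]
Hence
\begin{equation}\label{eq:chit}
\partial_t\chi=u^2+\mu\Delta\chi+r,\qquad r:=\beta^{-1}(b^1u^2-u^1b^2)_{\ne}.
\end{equation}
We denote the remainder in the Leibniz rule by
\[
\cC(f,g)=\Lambda^N(fg)-f\,g_N-f_N\,g .
\]

\begin{lemma}\label{lem:good}
The good unknown satisfies
\begin{equation}\label{eq:good}
\cL w+\bp_N=\sD\Delta w+\frac{\mu-\nu}{\beta}(\curl h_{\ne})\,\be+R+S,
\end{equation}
where
\begin{align*}
R&=R_1+\chi_NR_2+\bigl(r_N+(\partial_j\chi_N)A^j\bigr)\Sigma,\\
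R_1&=-A^1_N\,\partial_1z-\cC(A^j,\partial_jz),\\
R_2&=-(I+\partial_2A^1)\,\partial_1z+(\partial_1A^1)\Sigma-\partial_2\bp,\\
S&=(\mu-\nu)(\Delta\chi_N)(\partial_2u,0)-\frac{\mu-\nu}{\beta}\curl(\chi_N\partial_2b)_{\ne}\,\be-2(\partial_j\chi_N)\,\sD\partial_j\partial_2z .
\end{align*}
\end{lemma}

\begin{proof}
Applying $\Lambda^N$ to \eqref{eq:z}, we get
\begin{equation}\label{eq:zN}
\cL z_N+A^2_N\Sigma+\bp_N=\sD\Delta z_N+R_1 .
\end{equation}
Applying $\partial_2$ to \eqref{eq:z}, and using $\partial_2\partial_tz=\partial_t\Sigma+\partial_1z$ and $\partial_2A^2=-\partial_1A^1$, we get
\[
\cL\Sigma=\sD\Delta\Sigma+R_2 .
\]
By \eqref{eq:chit} and the definition of $\chi$,
\[
(\partial_t\chi_N)I-\beta(\partial_1\chi_N)J=A_N^2+(\mu\Delta\chi_N+r_N)I .
\]
The product rule therefore gives
\begin{equation}\label{eq:prod}
\cL(\chi_N\Sigma)=A^2_N\Sigma+\bigl(\mu\Delta\chi_N+r_N+(\partial_j\chi_N)A^j\bigr)\Sigma+\chi_N(\sD\Delta\Sigma+R_2).
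\end{equation}
When we add \eqref{eq:zN} and \eqref{eq:prod}, the term $A_N^2\Sigma$ cancels. This term contains both reaction terms and both linear shear terms. What remains is
\begin{align*}
\cL w+\bp_N-R&=\sD\Delta z_N+\mu(\Delta\chi_N)\Sigma+\chi_N\sD\Delta\Sigma\\
&=\sD\Delta w+(\Delta\chi_N)(\mu I-\sD)\Sigma-2(\partial_j\chi_N)\,\sD\partial_j\partial_2z .
\end{align*}
Finally, $(\mu I-\sD)\Sigma=(\mu-\nu)\bigl(\be+(\partial_2u,0)\bigr)$. In the part proportional to $\be$ we substitute $\beta\Delta\chi_N=\curl(h-\chi_N\partial_2b)_{\ne}$, which follows from \eqref{eq:chi} and \eqref{eq:w}.
\end{proof}

\subsection{The identity for $E$}

The operator $\beta J\partial_1$ is skew-adjoint and commutes with $\cM$, and $\frac12\partial_t\cM=(\lambda\mathbf 1_{k\ne0}-\gamma)\cM$. Pairing \eqref{eq:good} with $\cM w$, we obtain
\begin{equation}\label{eq:identity}
\frac12E'+\int\cM\Bigl(|\xi|^2|\sD^{1/2}\widehat w|^2+(\gamma-\lambda\mathbf 1_{k\ne0})|\widehat w|^2\Bigr)\dd k\dd\eta=I_1+I_2+I_3+I_4,
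\end{equation}
where
\begin{align*}
I_1&=\langle R+S,\cM w\rangle,& I_2&=-\langle A^j\partial_jw,\cM w\rangle,\\
I_3&=-\langle\nabla p_N,\cM v\rangle,& I_4&=\frac{\mu-\nu}{\beta}\langle\curl h_{\ne},\cM v^1\rangle .
\end{align*}

\section{Fourier multiplier and product estimates}\label{sec:multiplier}

\subsection{Estimates for $m$ and for products}

\begin{lemma}\label{lem:m}
We have $e^{-2\pi(K^4+18)}\le m\le1$, and
\begin{equation}\label{eq:m}
|k|(1-m)\lesssim1,\qquad |\eta-kt|(1-m)\lesssim t .
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ we have $m=1$. For $k\ne0$, each of $\gamma_1,\gamma_2$ has the form
\[
\phi(s)=\frac{\sigma}{1+\sigma^2(\eta-ks)^2},
\]
with $\sigma=1/|k|$ or $\sigma=\lambda$. Thus $\int_0^t\phi\dd s\le\pi/|k|$ and $|\eta-ks|\phi(s)\le1/2$. Since $|\eta-kt|\le|\eta-ks|+|k|t$ for $0\le s\le t$, we also get $|\eta-kt|\int_0^t\phi\dd s\le(\pi+\frac12)t$. The lemma follows, because $1-m\le2\int_0^t\gamma\dd s$.
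\end{proof}

Recall that, for $s>1$, the space $H^s$ is an algebra and embeds in $L^\infty$.

\begin{lemma}\label{lem:elementary}
For all $f,g$ and $t\ge0$,
\begin{align}
\|\partial_2f\|_{H^{N-1}}&\le\|f\|_{H^N}+t\|f_{\ne}\|_{H^N}\le2\lambda^{-1}\|\cA f\|_{H^N},\label{eq:d2}\\
\|\cC(f,g)\|&\lesssim\|f\|_{H^{N-1}}\|g\|_{H^{N-1}}.\label{eq:comm}
\end{align}
If $f$ is a divergence-free vector field, then
\begin{equation}\label{eq:damping}
\av t\|f^2\|_{H^{N-1}}\le\sqrt2\,\|f_{\ne}\|_{H^N}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:d2} follows from $\partial_2f=\partial_yf-t\partial_xf_{\ne}$ and $1+te^{-\lambda t}\le2\lambda^{-1}$.

For $a,a'\in\R^2$ with $|a'|\le|a|$, the mean value theorem gives
\[
\bigl|\av{a+a'}^N-\av a^N-\av{a'}^N\bigr|\lesssim\av a^{N-1}\av{a'} .
\]
By symmetry and Young's inequality for convolutions,
\[
\|\cC(f,g)\|\lesssim\|f\|_{H^{N-1}}\|\widehat{\Lambda g}\|_{L^1}+\|\widehat{\Lambda f}\|_{L^1}\|g\|_{H^{N-1}}.
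\]
This proves \eqref{eq:comm}, since $N-2>1$.

If $\diver f=0$, then $f^2_0=0$, and for $k\ne0$
\[
|\widehat{f^2}|=\frac{|k|}{|\xi|}|\widehat f|=\frac{|\widehat f|}{\av{t-\eta/k}}\le\frac{\sqrt2\,\av{\eta/k}}{\av t}|\widehat f| .
\]
As $\av{\eta/k}\le\av{(k,\eta)}$, we obtain \eqref{eq:damping}.
\end{proof}

\subsection{Consequences of the bootstrap assumption}

Until the end of the proof of Proposition~\ref{prop:energy}, we fix a time at which \eqref{eq:boot} holds with some $c_0\le1$. In particular $Y\le X\le\lambda\le1$. The implicit constants do not depend on $c_0$.

\begin{lemma}\label{lem:basic}
We have
\begin{gather}
\|\partial_1z\|_{H^{N-1}}+\av t\|A^2\|_{H^{N-1}}+\|\chi_N\|+\|\nabla\chi_N\|\lesssim Y,\label{eq:b1}\\
\|\partial_2z\|_{H^{N-1}}\lesssim\lambda^{-1}X\le1,\qquad \|\Sigma\|_{L^\infty}\lesssim1,\label{eq:b2}\\
\|\sD^{1/2}\partial_2z\|_{L^\infty}+\|\sD^{1/2}\nabla\partial_2z\|_{L^\infty}\lesssim\lambda^{-1}Z,\label{eq:b3}\\
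\|\cC(A^j,\partial_jz)\|\lesssim XY.\label{eq:b4}
\end{gather}
\end{lemma}

\begin{proof}
The bound on $\partial_1z$ is clear, and the one on $A^2$ is \eqref{eq:damping}. Since $|\xi|\ge1$ for $k\ne0$, \eqref{eq:chi} gives $\|\chi_N\|\le\|\nabla\chi_N\|\le|\beta|^{-1}Y$. This proves \eqref{eq:b1}.

Estimate \eqref{eq:b2} is \eqref{eq:d2} with $f=z$. The first term in \eqref{eq:b3} is $\lesssim Z$ by Sobolev embedding. For the second we use \eqref{eq:d2} with $f=\sD^{1/2}\nabla z$.

Finally, \eqref{eq:comm}, \eqref{eq:b1} and the first inequality in \eqref{eq:d2} give
\[
\|\cC(A^j,\partial_jz)\|\lesssim\|A^1\|_{H^{N-1}}\|\partial_1z\|_{H^{N-1}}+\|A^2\|_{H^{N-1}}\|\partial_2z\|_{H^{N-1}}\lesssim XY+\frac{Y}{\av t}\cdot\av tX.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:comparison}
If $c_0$ is small enough in terms of $N$ and $K$, then
\begin{equation}\label{eq:comparison}
\|\cA w\|\approx X,\qquad \|w_{\ne}\|\approx Y,\qquad \|\sD^{1/2}\nabla\cA w\|\approx Z .
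\end{equation}
\end{lemma}

\begin{proof}
Write $w=w^\flat+\theta$, with $w^\flat=(u_N+\chi_Ne_1,b_N)$ and $\theta=\chi_N\partial_2z$. We have $|\widehat{\chi_N}|\le|\beta|^{-1}|\widehat{b_N}|$, so \eqref{eq:ratios} gives
\[
|\widehat{\chi_N}|\le K|\widehat{b_N}|,\qquad \sqrt\nu\,|\widehat{\chi_N}|\le K\sqrt\mu\,|\widehat{b_N}| .
\]
The magnetic components of $w^\flat$ and $z_N$ agree. It follows that, at every frequency,
\[
|\widehat{w^\flat}|\approx|\widehat{z_N}|,\qquad |\sD^{1/2}\widehat{w^\flat}|\approx|\sD^{1/2}\widehat{z_N}| .
\]
Thus \eqref{eq:comparison} holds with $w^\flat$ in place of $w$. On the other hand, \eqref{eq:b1}--\eqref{eq:b3} give
\[
\|\theta\|\lesssim\lambda^{-1}XY,\qquad \|\sD^{1/2}\nabla\theta\|\lesssim\lambda^{-1}YZ .
\]
Since $\cA\le e^{\lambda t}$ and $e^{\lambda t}Y\le X\le c_0\lambda$, the three norms of $\theta$ in \eqref{eq:comparison} are $\lesssim c_0X$, $c_0Y$ and $c_0Z$, respectively. For small $c_0$ the lemma follows from the triangle inequality.
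\end{proof}

We assume henceforth that $c_0$ is so small that \eqref{eq:comparison} holds.

\begin{lemma}\label{lem:pressure}
The pressure satisfies $\|\nabla^2p\|_{L^\infty}+\|\nabla p_N\|\lesssim Y$.
\end{lemma}

\begin{proof}
If $\diver f=0$, then $\diver(f\cdot\nabla f)=2\partial_1f\cdot\nabla f^1$. So by \eqref{eq:p},
\[
\Delta p=-2\partial_1u^2+2\partial_1b\cdot\nabla b^1-2\partial_1u\cdot\nabla u^1 .
\]
With \eqref{eq:b1} and \eqref{eq:b2}, this gives
\[
\|\nabla^2p\|_{L^\infty}\lesssim\|\Delta p\|_{H^{N-1}}\lesssim\|\partial_1z\|_{H^{N-1}}\bigl(1+\|\nabla z\|_{H^{N-1}}\bigr)\lesssim Y .
\]
Next, for $f\in\{u,b\}$, the fields $f\cdot\nabla f_N$ and $f_N\cdot\nabla f$ have the same divergence, hence the same image under $\mathbb Q$. Applying $\Lambda^N$ to \eqref{eq:p} therefore gives
\[
\nabla p_N=\mathbb Q\bigl(-2u_N^2e_1+2b_N\cdot\nabla b-2u_N\cdot\nabla u+\cC(b^j,\partial_jb)-\cC(u^j,\partial_ju)\bigr).
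\]
The operator $\mathbb Q$ is an orthogonal projection in $L^2$, and $\|u_N^2\|\le Y$. Up to sign, the last two terms form the velocity component of $\cC(A^j,\partial_jz)$, which is bounded in \eqref{eq:b4}. Finally,
\[
\|f_N\cdot\nabla f\|\le\|f^1_N\|\|\partial_1f\|_{L^\infty}+\|f_N^2\|\|\partial_2f\|_{L^\infty}\lesssim XY+Y\lesssim Y.\qedhere
\]
\end{proof}

\section{Bounds for the nonlinear terms}\label{sec:nonlinear}

We now estimate $I_1$, $I_2$ and $I_3$. We use repeatedly that $\cM\le e^{2\lambda t}$ and that, by \eqref{eq:XYZ},
\begin{equation}\label{eq:cubic}
e^{2\lambda t}XY^2\le\lambda^{-1}X\cH .
\end{equation}

\subsection{Estimate for the remainders}

\begin{proposition}\label{prop:I1}
We have $|I_1|\lesssim X^2Y+\lambda^{-1}X\cH$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:pressure},
\[
\|R_1\|\lesssim XY,\qquad \|R_2\|_{L^\infty}\lesssim Y,\qquad \|(\partial_j\chi_N)A^j\|\lesssim XY .
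\]
Each product in $r$ contains a factor $u^2$ or $b^2$, so $\|r_N\|\lesssim XY$. Since $\|\chi_N\|\lesssim Y\le X$ and $\|\Sigma\|_{L^\infty}\lesssim1$, we conclude that
\[
\|R\|\lesssim XY .
\]

To estimate $S$, put $G=\|\nabla b_{\ne}\|_{H^N}$, so that $\sqrt\mu\,G\le e^{-\lambda t}Z$. By \eqref{eq:chi},
\[
\|\chi_N\|\le\|\nabla\chi_N\|\le\|\Delta\chi_N\|\le|\beta|^{-1}G .
\]
Consequently
\begin{align*}
\|S\|\lesssim{}&G\,\frac{\nu+\mu}{|\beta|}\bigl(\|\partial_2u\|_{L^\infty}+\|\nabla\partial_2u\|_{L^\infty}\bigr)\\
&+G\Bigl(\frac{\nu+\mu}{\beta^2}+\frac\mu{|\beta|}\Bigr)\bigl(\|\partial_2b\|_{L^\infty}+\|\nabla\partial_2b\|_{L^\infty}\bigr).
\end{align*}
By \eqref{eq:ratios}, the first coefficient is $\lesssim\sqrt{\nu\mu}$ and the second is $\lesssim\mu$. Hence \eqref{eq:b3} gives
\[
\|S\|\lesssim\sqrt\mu\,G\cdot\lambda^{-1}Z\le\lambda^{-1}e^{-\lambda t}Z^2 .
\]

Finally, \eqref{eq:comparison} gives $\|\cM w\|\lesssim X+e^{2\lambda t}Y\le2e^{\lambda t}X$. We use the first of these two bounds with $R$ and the second with $S$, and obtain
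\[
|I_1|\lesssim X^2Y+e^{2\lambda t}XY^2+\lambda^{-1}XZ^2 .
\]
The claim follows from \eqref{eq:cubic}.
\end{proof}

\subsection{Estimate for the transport term}

\begin{proposition}\label{prop:I2}
We have $|I_2|\lesssim\lambda^{-1}X\cH$.
\end{proposition}

\begin{proof}
By \eqref{eq:M},
\[
\cM=e^{2\lambda t}I-e^{2\lambda t}(1-m)\Pi_{\ne}-(e^{2\lambda t}-1)\Pi_0 .
\]
The matrices $A^j$ are symmetric and $\partial_jA^j=0$. Hence $\langle A^j\partial_jw,w\rangle=0$ and $A^j\partial_jw=\partial_j(A^jw)$. Integrating by parts, we find
\begin{equation}\label{eq:I2}
I_2=-e^{2\lambda t}\bigl\langle A^jw,\partial_j(1-m)w_{\ne}\bigr\rangle-(e^{2\lambda t}-1)\bigl\langle A^2w,\partial_2w_0\bigr\rangle .
\end{equation}

By \eqref{eq:m} and \eqref{eq:comparison},
\[
\|\partial_1(1-m)w_{\ne}\|\lesssim Y,\qquad \|\partial_2(1-m)w_{\ne}\|\lesssim tY .
\]
Since $(A^1w)_{\ne}=(A^1_{\ne}w)_{\ne}+A^1_0w_{\ne}$, we also have, by \eqref{eq:b1} and \eqref{eq:comparison},
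\[
\|(A^1w)_{\ne}\|\lesssim XY,\qquad \|A^2w\|\lesssim\av t^{-1}XY .
\]
So the first term in \eqref{eq:I2} is $\lesssim e^{2\lambda t}XY^2$ in absolute value, and \eqref{eq:cubic} applies.

In the second term we may replace $A^2w$ by $A^2w_{\ne}$, because $A^2_0=0$. We then use
\[
e^{2\lambda t}-1\le2\lambda te^{2\lambda t},\qquad \|A^2w_{\ne}\|\lesssim\av t^{-1}Y^2,\qquad \|\partial_2w_0\|\lesssim\rho^{-1/2}Z=\lambda^{-3/2}Z .
\]
The second term is thus bounded by a constant times
\[
\lambda^{-1/2}e^{2\lambda t}Y^2Z\le\lambda^{-1}X\cdot\bigl(\lambda^{1/2}e^{\lambda t}Y\bigr)Z\le\lambda^{-1}X\cH.\qedhere
\]
\end{proof}

\subsection{Estimate for the pressure term}

\begin{proposition}\label{prop:I3}
We have
\[
|I_3|\le\frac K2\int\cM\gamma_1|\widehat w|^2\dd k\dd\eta+C\lambda^{-1}X\cH .
\]
\end{proposition}

\begin{proof}
Since $\diver u=0$, we have the identity
\[
\chi_N\partial_2u=u^1\nabla^\perp\chi_N-\nabla^\perp(\chi_Nu^1).
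\]
So $v$ differs from $\chi_Ne_1+u^1\nabla^\perp\chi_N$ by a divergence-free field. The multiplier $\cM$ is scalar and preserves such fields. Using $\beta\partial_1\chi_N=b_N^2$, we get
\[
I_3=\beta^{-1}\langle p_N,\cM b_N^2\rangle-\langle\nabla p_N,\cM(u^1\nabla^\perp\chi_N)\rangle .
\]
By Lemma~\ref{lem:pressure} and \eqref{eq:b1}, the last term is $O(e^{2\lambda t}XY^2)$.

For the first term, \eqref{eq:p} gives
\[
p=-2\Delta^{-1}\partial_1u^2+q,\qquad q=\Delta^{-1}\partial_i\partial_j(b^ib^j-u^iu^j).
\]
A product of two zero modes is a zero mode, so $\|q_{\ne}\|_{H^N}\lesssim XY$. As $b^2$ has no zero mode, $q$ contributes $O(e^{2\lambda t}XY^2)$.

It remains to estimate $-2\beta^{-1}\langle\Delta^{-1}\partial_1u_N^2,\cM b_N^2\rangle$. The symbol of $\Delta^{-1}\partial_1$ has modulus $\gamma_1\le1$ and vanishes for $k=0$. By \eqref{eq:w} and incompressibility,
\[
u_N^2-v^2=\chi_N\partial_1u^1,\qquad b_N^2-h^2=\chi_N\partial_1b^1 .
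\]
By \eqref{eq:b1}, both differences are $O(Y^2)$ in $L^2$. Since $\|b_N^2\|+\|w_{\ne}\|\lesssim Y$, we may replace $u_N^2$, $b_N^2$ by $v^2$, $h^2$ at the cost of an error $O(e^{2\lambda t}Y^3)$. Finally, by \eqref{eq:ratios},
\[
\frac2{|\beta|}\bigl|\langle\Delta^{-1}\partial_1v^2,\cM h^2\rangle\bigr|\le K\int\cM\gamma_1|\widehat v||\widehat h|\dd k\dd\eta\le\frac K2\int\cM\gamma_1|\widehat w|^2\dd k\dd\eta .
\]
All the errors are covered by \eqref{eq:cubic}, since $Y\le X$.
\end{proof}

\section{Proof of the energy estimate}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:energy}}

Lemmas~\ref{lem:m} and~\ref{lem:comparison} give $E\approx\|\cA w\|^2\approx X^2$. We turn to \eqref{eq:diffineq}.

\smallskip\noindent\emph{Step 1. The term $I_4$.}
For $k\ne0$ we have
\[
K|\xi|\le|\xi|^2+K^4\gamma_1 .
\]
This is clear if $|\xi|\ge K$, and otherwise $K|\xi|\le K^2\le K^4|\xi|^{-2}\le K^4\gamma_1$. Using \eqref{eq:ratios} and $\nu,\mu\le1$, we deduce
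\begin{align}
|I_4|&\le K\int_{k\ne0}\cM|\xi|\,\sqrt\mu\,|\widehat h|\,\sqrt\nu\,|\widehat v|\dd k\dd\eta\le\frac12\int_{k\ne0}\cM K|\xi|\,|\sD^{1/2}\widehat w|^2\dd k\dd\eta\nonumber\\
&\le\frac12\int\cM\Bigl(|\xi|^2|\sD^{1/2}\widehat w|^2+K^4\gamma_1|\widehat w|^2\Bigr)\dd k\dd\eta .\label{eq:I4}
\end{align}

\smallskip\noindent\emph{Step 2. Enhanced dissipation.}
Let $k\ne0$ and $a=\lambda^2(\eta-kt)^2$. Since $\rho=\lambda^3$,
\begin{equation}\label{eq:ED}
\frac14\rho|\xi|^2+18\gamma_2\ge\lambda\Bigl(\frac a4+\frac{18}{1+a}\Bigr)\ge2\lambda,
\end{equation}
as one sees by distinguishing $a\ge8$ and $a\le8$.

\smallskip\noindent\emph{Step 3. Conclusion.}
Insert Propositions~\ref{prop:I1}--\ref{prop:I3} and \eqref{eq:I4} into \eqref{eq:identity}. As $K/2+K^4/2\le K^4$, the terms with $\gamma_1$ are absorbed by the corresponding part of $\gamma$. Half of the diffusion is used in \eqref{eq:I4}. We combine a further quarter with $18\gamma_2$, by \eqref{eq:ED} and $|\sD^{1/2}\widehat w|^2\ge\rho|\widehat w|^2$. The result is
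\[
\frac12E'+\int\cM\Bigl(\frac14|\xi|^2|\sD^{1/2}\widehat w|^2+\lambda\mathbf 1_{k\ne0}|\widehat w|^2\Bigr)\dd k\dd\eta\le C\bigl(X^2Y+\lambda^{-1}X\cH\bigr).
\]
By Lemmas~\ref{lem:m} and~\ref{lem:comparison}, the integral is at least $c_1\cH$, with $c_1>0$ depending only on $N$ and $K$. By \eqref{eq:boot},
\[
\lambda^{-1}X\cH\le c_0\cH,\qquad X^2Y\le\lambda e^{-\lambda t}X^2\lesssim\lambda e^{-\lambda t}E .
\]
Decreasing $c_0$ so that $Cc_0\le c_1/2$, we obtain \eqref{eq:diffineq}.\qed

\subsection{Proof of Corollary~\ref{cor:decay}}

By \eqref{eq:final}, $Y\le e^{-\lambda t}X\le C_2\varepsilon e^{-\lambda t}$. By \eqref{eq:damping}, $(1+t)\|(u^2,b^2)\|_{H^{N-1}}\le2Y$. Returning to the original coordinates gives the corollary.\qed

\begin{thebibliography}{99}

\bibitem{Ali89}
S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

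\bibitem{BGM17}
J. Bedrossian, P. Germain and N. Masmoudi, \emph{On the stability threshold for the 3D Couette flow in Sobolev regularity}, Ann. of Math. (2) \textbf{185} (2017), 541--608.

\bibitem{BM15}
J. Bedrossian and N. Masmoudi, \emph{Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 195--300.

\bibitem{BVW18}
J. Bedrossian, V. Vicol and F. Wang, \emph{The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. \textbf{28} (2018), 2051--2075.

\bibitem{Dol24}
M. Dolce, \emph{Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables}, arXiv:2308.12589.

\bibitem{FR60}
E. Frieman and M. Rotenberg, \emph{On hydromagnetic stability of stationary equilibria}, Rev. Modern Phys. \textbf{32} (1960), 898--902.

\bibitem{KnoNR}
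N. Knobel, \emph{Sobolev stability for the 2D MHD equations in the non-resistive limit}, arXiv:2401.12548.

\bibitem{KnoIdeal}
N. Knobel, \emph{Ideal magnetohydrodynamics around Couette flow: long time stability and vorticity-current instability}, arXiv:2410.21835.

\bibitem{KnoEcho}
N. Knobel, \emph{Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow}, arXiv:2505.23391.

\bibitem{Lis20}
K. Liss, \emph{On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field}, Comm. Math. Phys. \textbf{377} (2020), 859--908.

\bibitem{MZ22}
N. Masmoudi and W. Zhao, \emph{Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022), 245--325.

\bibitem{ST83}
M. Sermange and R. Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math. \textbf{36} (1983), 635--664.

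\bibitem{WZ26}
F. Wang and Z. Zhang, \emph{The stability threshold for 2D MHD equations around Couette with general viscosity and magnetic resistivity}, J. Differential Equations \textbf{462} (2026), 114166.

\bibitem{WZ23}
D. Wei and Z. Zhang, \emph{Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow}, Tunis. J. Math. \textbf{5} (2023), 573--592.

\bibitem{WYZ26}
J. Wu, T. Yu and N. Zhu, \emph{Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel}, arXiv:2611.20571.

\end{thebibliography}

\end{document}
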